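\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}
\newcommand{\g}{\mathfrak g}\newcommand{\V}{\mathcal V}\newcommand{\A}{\mathfrak a}
\newcommand{\e}{\mathbf e}\newcommand{\ep}{\varepsilon}\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Irregular minimal affinizations and elimination of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chari and Pressley classified the minimal affinizations of simple representations of quantum groups, except for the irregular highest weights of types $D$ and $E$. We solve this problem for all weights in type $D_n$, and for all irregular weights supported on three nodes in types $E_6$, $E_7$, $E_8$. We also prove, for every irregular weight, the conjecture of Moura and Pereira on the non-minimality of coherent affinizations. The main tool is an elimination theorem for monomials of $q$-characters. It locates the highest weights at which a tensor product differs from its leading simple factor.

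\vskip 3mm
\noindent{\bf 2020 Mathematics Subject Classification:} 17B37, 16G20, 81R50.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and let $q\in\CC^*$ be transcendental. Outside type $A$, a simple $U_q(\g)$-module $V(\lambda)$ rarely extends to the quantum loop algebra $U_q(L\g)$. Chari \cite{C} therefore ordered the $U_q(L\g)$-modules of highest weight $\lambda$ by their restrictions to $U_q(\g)$, and called the minimal ones the minimal affinizations of $V(\lambda)$. The Kirillov-Reshetikhin modules are the first examples.

The classification in \cite{C,CP1,CP2} leaves out one case. In types $D$ and $E$, removing the trivalent node $o$ from the Dynkin diagram $I$ leaves three legs $I_1,I_2,I_3$. The weight $\lambda$ is \emph{irregular} if its support meets each leg and does not contain $o$. For such weights the number of minimal affinizations is unbounded, already in type $D_4$ \cite{CP3}, and little has been known in higher rank (see \cite{CH}). Moura and Pereira \cite{MP2} finished type $D_4$. They did so by proving, in type $D$ and under restrictions in type $E$, that certain ``coherent'' affinizations are not minimal. They conjectured that no restriction is needed. The classification in type $D_n$ is the declared goal of \cite{MP1,MP2}, which refer for further steps to later work and to the thesis \cite{P}. We know of no published solution, and we have not compared our answer with \cite{P}.

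To state the results, write $L(m)$ for the simple module whose highest monomial is a product $m$ of variables $Y_{i,r}=Y_{i,q^r}$. Let $d(i,j)$ be the distance in $I$. We use Bourbaki's numbering.

\begin{defi}
A \emph{string} at the node $i$ is a monomial $S=Y_{i,S^-+1}Y_{i,S^-+3}\cdots Y_{i,S^+-1}$. Its length is $k(S)=(S^+-S^-)/2$. Its \emph{overlap} with a string $T$ at $j$ is
$$p(S,T)=1+\tfrac12\big(S^++d(i,j)-T^-\big).$$
A \emph{chain} is a product $T_1\cdots T_l$ of strings at distinct nodes, placed in this order on a path of $I$, with $p(T_{h+1},T_h)=1$ for all $h$.

A monomial of irregular weight is \emph{preminimal} if it is a product $m_1m_2m_3$ with $m_a$ a chain in $I_a$. Its \emph{order} is the number of pairs of legs for which $m_am_b$ is a chain. Suppose that $m_am_b$ and $m_am_c$ are chains. Then we call $a$ the \emph{center}, and we say that the monomial is \emph{coherent} if the spectral parameters of $m_b$ and $m_c$ lie on the same side of those of $m_a$.
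\end{defi}

Throughout, $\{a,b,c\}=\{1,2,3\}$. We denote by $i_a$ the node of the support in $I_a$ nearest to $o$, and put $d_a=d(o,i_a)$, $k_a=\lambda(\alpha_{i_a}^\vee)$. Two monomials are \emph{congruent} if they differ by a substitution $Y_{i,r}\mapsto Y_{i,r_0\pm r}$. Up to congruence there is one coherent monomial of center $a$. There is one incoherent monomial of center $a$ if $m_a$ is a single string, and none otherwise.

\begin{thm}[Moura-Pereira conjecture]\label{two}
Let $\lambda$ be any irregular weight of type $D$ or $E$, and fix a center $a$. If the incoherent monomial exists, it gives a minimal affinization, which is strictly smaller than the coherent affinization. Otherwise the coherent affinization is minimal.
\end{thm}

In type $D_n$, Section \ref{poly} defines a finite set of \emph{admissible} monomials by linear conditions on overlaps. It attaches to each an explicit polynomial $P(m)$ with at most eight terms. We write $F\succeq G$ if the coefficients of $F-G$ at its minimal exponents are positive.

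\begin{thm}[Classification in type $D$]\label{typeD}
Let $\lambda$ be any irregular weight of type $D_n$. For admissible $m,m'$, we have $L(m')\leq L(m)$ if and only if $P(m')\succeq P(m)$. The classes of minimal affinizations of $V(\lambda)$ correspond bijectively to the congruence classes of admissible $m$ for which $P(m)$ is maximal.
\end{thm}

For a support with three nodes we obtain a closed list in every type. For each leg $b$, name the two others $a,c$ once and for all. For $1\leq p\leq\min(k_a,k_b)$ and $1\leq p'\leq\min(k_b,k_c)$, let $m(b;p,p')=S_aS_bS_c$ be the product of three strings with $p(S_a,S_b)=p$ and $p(S_b,S_c)=p'$. Put
$$r=k_b+d_b+2-p-p'.$$
The following table attaches a number $\mu$ to certain values of $r$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
\text{type}&\{i_a,i_c\}&i_b&r&\mu\\\hline
\text{any}&\text{any}&\text{any}&0&1\\
D_n&\{n-1,n\}&\text{any}&r\text{ even},\ 2\leq r<d_b&r/2+1\\
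E_n&\{3,j\},\ j<n&2&1&2\\
E_n&\{2,j\}&1&1\leq r\leq n-j&\lceil (r+1)/2\rceil\\
E_n&\{2,3\}&6&1&1\\
E_n&\{2,3\}&7&1,2,3&1,2,3\\
E_8&\{2,3\}&8&1,2,3,4,5,6&1,2,2,4,4,6\\
E_n&\{1,2\}&7&2&1\\
E_8&\{1,2\}&8&2,3,4,5&1,2,6,3
\end{array}
\end{equation}

\begin{thm}[Three nodes]\label{three}
Let $\lambda$ be irregular of type $D$ or $E$, with three nodes in its support. Its minimal affinizations are represented, without repetition, by the three monomials $m(b;1,1)$ and by the other $m(b;p,p')$ for which $r$ occurs in \eqref{table} and
\begin{equation}\label{ineq}
p+\nu\leq k_a+d_a+1+\delta_{p',1},\qquad p'+\nu\leq k_c+d_c+1+\delta_{p,1},
\end{equation}
where $\nu=\min(\mu,k_a,k_c)$. Two amendments are needed in type $E_8$:

(i) for $\{i_a,i_c\}=\{1,2\}$ and $r=4$, one also requires $p,p'\geq3$;

(ii) for $r=6$, one takes $\mu=4$ if the strings at the nodes $2$ and $8$ have overlap $1$.
\end{thm}

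For instance, $3(\omega_1+\omega_5+\omega_6)$ in type $D_6$ and $2(\omega_2+\omega_3+\omega_5)$ in type $E_6$ have minimal affinizations of order $0$. This never happens in type $D_4$. For type $E$ and supports with at least four nodes we do not obtain a full classification: there we prove only Theorem \ref{two} and the necessary condition of Proposition \ref{nec}.

Our method comes from Hernandez's solution of the smallness problem \cite{He1}, later applied to regular minimal affinizations in \cite{He2}. Its idea is to prove that monomials are absent from a $q$-character by ruling out singular vectors. We apply it to tensor products. A first extra composition factor must be visible in the $q$-characters of both factors, one of them read backwards. An elimination theorem, proved on the graded quiver varieties of \cite{He1}, then discards all candidates except those coming from certain maps between modules over the preprojective algebra. When two affinizations agree to this first order, an inclusion-exclusion argument on monomials separates them.

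Several ingredients have antecedents. Linear potentials on quiver varieties were used to construct representations by Varagnolo-Vasserot \cite{VV}, and for snake modules and regular minimal affinizations by Naoi \cite{Na}. Poles of $R$-matrices are related to $F$-polynomials in \cite{CFM}. The type $A$ part of Proposition \ref{Dlinks} is due to Moura-Pereira \cite{MP1}, and the simplest case of Lemma \ref{refl} to them \cite{MP2} and to Chari-Pressley \cite{CP2}.

Section \ref{problem} sets up the problem and defines $P(m)$. Section \ref{back} collects the results that we quote. Section \ref{elim} contains the elimination theorem and its consequences, which are made explicit in Section \ref{explicit}. The three theorems are proved in Section \ref{proofs}.

\section{The classification problem}\label{problem}

From now on $\g$ is simply laced.

\subsection{The order on affinizations}
For a dominant monomial $m$ of weight $\lambda$, put $\chi(m)=\sum_{\beta}\dim L(m)_{\lambda-\beta}\,z^\beta$, a polynomial in the $z_i=z^{\alpha_i}$. Exponents are compared componentwise, and $\vee$ is the componentwise maximum. In Chari's order, $L(m')\leq L(m)$ means that $L(m)$ has the larger multiplicity at each maximal weight where the two modules differ. Thus
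$$L(m')\leq L(m)\iff \chi(m)\succeq\chi(m').$$
Two affinizations are in the same class if their characters agree. There are finitely many classes. A simple module factors as a tensor product according to the cosets of $q^\ZZ$, and sufficiently distant factors within one coset also have a simple tensor product. So every class has a representative with spectral parameters in $q^\ZZ$.

\begin{thm}\cite{CP2}\label{CP}
If the support of $\lambda$ lies on a path, then $L(m)$ is minimal if and only if $m$ is a chain, and the chains form a single class. If $\lambda$ is irregular and $L(m)$ is minimal, then $m$ is preminimal.
\end{thm}

Let $\theta(i,j)$ be the sum of the simple roots on the path from $i$ to $j$. Put $\theta_{ab}=\theta(i_a,i_b)$ and $\vartheta=\theta_{12}\vee\theta_{13}$. A chain $T_1\cdots T_l$ in a leg is \emph{descending} if $T_1$ is its string nearest to $o$, and \emph{ascending} if $T_l$ is.

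We call \emph{vector} a finitely supported $v=\sum v_{i,r}\e_{i,r}\in\NN^{I\times\ZZ}$. Its weight is $|v|=\sum v_{i,r}\alpha_i$, and $r$ is the degree of $\e_{i,r}$. If $i=x_0,\dots,x_d=j$ is the path from $i$ to $j$, put $\pi(i,j;t)=\sum_h\e_{x_h,t+h}$. A \emph{row} is a vector
$$\pi_p(i,j;t)=\sum_{0\leq h<p}\pi(i,j;t-2h).$$

\subsection{Admissible monomials in type $D$}\label{poly}
Let $\{x,y\}=\{n-1,n\}$. Up to congruence a preminimal monomial is $m=S_xS_yT_1\cdots T_l$, where $T_1\cdots T_l$ is a descending chain at nodes $j_1,\dots,j_l$ of the third leg and $T_1^+$ is fixed. Let $o_f$ be the node at distance $f$ from $o$ on this leg, with $o_0=o$. For even $\rho\geq0$ put
$$\sigma_\rho(x;t)=\sum_{0\leq 2h\leq\rho}(\e_{x,t+4h}+\e_{y,t+4h+2})+\sum_{f,h\geq0,\ f+h\leq\rho}\e_{o_f,t+1+f+2h}.$$

\begin{defi}
The \emph{arrows} of $m$ are the following vectors. Here $x$ is either of the nodes $n-1,n$, and each overlap $p$ must be an integer.

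(A) If $p=p(S_x,T_h)$ satisfies $1\leq p\leq\min(k(S_x),k(T_h))$: the row $\pi_p(x,j_h;S_x^+)$.

(B) If $p=p(T_1,S_x)$ satisfies $1\leq p\leq\min(k(S_x),\sum_hk(T_h))$: the sum of the $\pi(j,x;r+1)$ over the $p$ factors $Y_{j,r}$ of the chain with largest $r$.

(C) Let $p=p(S_x,S_y)$ and let $\rho$ be the least even integer $\geq\max(0,1-p)$. If $\rho<d(o,j_1)$ and $p+\rho\leq\min(k(S_x),k(S_y))$: the vector $\sum_{0\leq h<p+\rho}\sigma_\rho(x;S_x^+-2h)$.

Each pair of legs has at most one arrow. The arrow between $a$ and $b$ is \emph{short} if its weight is $\theta_{ab}$. We call $m$ \emph{admissible} if it has three arrows or two short arrows. We put
$$P(m)=\sum_{v}z^{|v|}-\sum_{\{v,v'\}}z^{|v\vee v'|}-{\sum_{v}}'z^{|v|\vee\theta(j_1,j_2)}.$$
The first two sums run over the arrows and the pairs of distinct arrows. The third is present only if $l\geq2$, and runs over the arrows (A) with $h=1$.
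\end{defi}

\begin{rem}
Take $\lambda=\omega_1+\omega_2+\omega_4+\omega_5$ in type $D_5$. The monomial $Y_{1,-3}Y_{2,0}Y_{4,r}Y_{5,s}$ is admissible when $(r,s)$ or $(s,r)$ is one of
$$(4,4),\ (4,-4),\ (4,8),\ (-4,-8),\ (-4,-4),\ (4,0),\ (-4,0).$$
The polynomial $P$ is maximal in the first four cases. So there are seven minimal affinizations.
\end{rem}

\section{Quantum loop algebras and their representations}\label{back}

\subsection{$q$-characters}
We use the Drinfeld generators and the conventions of \cite[Section 3]{He1}, and write $U=U_q(L\g)$. Put $A_{i,r}=Y_{i,r-1}Y_{i,r+1}\prod_{j\sim i}Y_{j,r}^{-1}$. By \cite{FR,FM}, the $q$-character of $L(m)$ is $m\chi_q(m)$, where $\chi_q(m)$ is a sum of monomials $A^{-v}=\prod A_{i,r}^{-v_{i,r}}$. A bar denotes the substitution $r\mapsto-r$. Define
$$\V^+(m)=\{v: A^{-v}\text{ occurs in }\chi_q(m)\},\qquad \V^-(m)=\{v:\ov v\in\V^+(\ov m)\}.$$
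We use the following known facts.

(Q1) $L(nn')$ is a subquotient of $L(n)\otimes L(n')$, so $\V^\pm(nn')\subset\V^\pm(n)+\V^\pm(n')$. The part of $\chi_q(m)$ supported on $J\subset I$ is the corresponding $q$-character for the diagram $J$ \cite[Section 5]{He1}.

(Q2) The $x_{i,r}^\pm$ map the $l$-weight space of vector $v$ into the sum of those of vectors $v\mp\e_{i,s}$ \cite{MY}.

(Q3) Let $U_\eta$ be the part of weight $\eta$ of $U$. By \cite{D} (see also \cite{He3}),
\begin{gather*}
\Delta(x^+_{i,r})\in x^+_{i,r}\otimes1+\sum_{\eta>0}U_{\alpha_i-\eta}\otimes U_\eta,\qquad
\Delta(x^-_{i,r})\in 1\otimes x^-_{i,r}+\sum_{\eta>0}U_{-\eta}\otimes U_{\eta-\alpha_i},\\
\Delta(h_{i,r})\in h_{i,r}\otimes1+1\otimes h_{i,r}+\sum_{\eta>0}U_{-\eta}\otimes U_\eta.
\end{gather*}

(Q4) Duality, composed with the Cartan involution and a spectral shift, is an exact contravariant functor $\dagger$. It preserves weights and ordered tensor products, and $L(m)^\dagger\simeq L(\ov m)$ \cite{C,CP2}. In particular congruent monomials have the same $\chi$.

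(Q5) Define a pairing, additive in both arguments, by $\langle v,Y_{i,r}\rangle=v_{i,r-1}-v_{i,r+1}$. Thus $\langle v,S\rangle=v_{i,S^-}-v_{i,S^+}$ for a string $S$ at $i$. Let
$$R(\zeta):L(n)\otimes L(n')_\zeta\to L(n')_\zeta\otimes L(n)$$
be the rational intertwiner normalized on the highest vectors $u,u'$. Let $w\in L(n)$ be a common eigenvector of the $h_{i,r}$, of $l$-weight $nA^{-v}$. Then the component of $R(\zeta)(w\otimes u')$ in $u'\otimes L(n)$ is $f(\zeta)\,u'\otimes w$, where $f$ is a nonzero rational function of order $-\langle v,n'\rangle$ at $\zeta=1$. This is the computation of \cite[Lemma 2.6]{FM} with the Cartan factor of the universal $R$-matrix, which is multiplicative in $n'$.

\subsection{The preprojective algebra}
Let $\Pi$ be the preprojective algebra of $I$, graded by path length. Let $P_i[r]$ be the projective module with top $(i,r)$, and $I_i[r]$ the injective module with socle $(i,r)$. For a dominant monomial $m$, let $I(m)$ be the sum of the $I_j[r-1]$ over the factors $Y_{j,r}$ of $m$. Let $\ep$ be a central variable of degree $-2$. For a string $S$ at $i$, put $M(S)=P_i[S^+]\otimes\CC[\ep]/(\ep^{k(S)})$. In simply-laced type, the formula of Hernandez-Leclerc reads as follows.

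\begin{thm}\cite[Theorem 4.8]{HL}\label{HL}
The coefficient of $A^{-v}$ in $\chi_q(S)$ is the Euler characteristic of the variety of graded $\Pi[\ep]$-quotients of $M(S)$ of dimension $v$.
\end{thm}

So a nonzero $v\in\V^+(S)$ has $v_{i,S^+}>0$, and all its degrees exceed $S^-$. If $k(S)=1$, these varieties have no odd cohomology \cite{N1}. Hence the dimension of any graded quotient of $P_i[S^+]$ belongs to $\V^+(S)$, for every length of $S$.

\section{Elimination theorem and preliminary results}\label{elim}

\subsection{Elimination theorem}

\begin{thm}\label{elimthm}
Let $m$ be dominant and let $\ep$ be any $\Pi$-endomorphism of $I(m)$ of degree $-2$. If $I(m)$ has no $\ep$-stable graded submodule of dimension $v$, then $v\notin\V^-(m)$.
\end{thm}

\begin{proof}
Let $v\in\V^-(m)$. Consider the map of graded quiver varieties $\varpi:\mathfrak M(V,W)\to\mathfrak M_0(V,W)$ attached to $(\ov v,\ov m)$ as in \cite[Section 2]{He1}, and negate all degrees. A point of $\mathfrak M(V,W)$ is represented by a stable triple $(B,\alpha,\beta)$ at which the moment map $\mu=\sum\pm BB+\alpha\beta$ vanishes. On $\varpi^{-1}(0)$ the maps $\beta B_\gamma\alpha$ vanish for all paths $\gamma$, so $\alpha=0$ by stability. Then $(V,B)$ is a $\Pi$-module, and $\beta$ defines an embedding $\iota:V\to I(m)$ with $\kappa\iota=\beta$. Here $\kappa$ is the projection on the socle $W$.

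Write $\kappa\ep=\sum_\gamma E_\gamma\kappa\gamma$, with paths $\gamma$ and homogeneous linear maps $E_\gamma$ of $W$. The function $f=\sum_\gamma\operatorname{tr}(E_\gamma\beta B_\gamma\alpha)$ is regular on $\mathfrak M_0(V,W)$ and vanishes at $0$.

By \cite[Theorem 14.3.2]{N1}, the coefficient of $A^{-\ov v}$ in $\chi_q(\ov m)$ counts the shifted skyscraper sheaves at $0$ which are direct summands of $\varpi_*\CC$. So there is such a summand, and the vanishing cycles of $\varpi_*\CC$ along $f$ have a nonzero stalk at $0$. As $\varpi$ is proper with smooth source, $f\circ\varpi$ has a critical point $(B,0,\beta)$ in $\varpi^{-1}(0)$.

The moment map is a submersion at stable points. So $df=\operatorname{tr}(\xi\,d\mu)$ at this point, for a linear endomorphism $\xi$ of $V$. Varying $B$ shows that $\xi$ commutes with $B$. Varying $\alpha$ gives $\beta\xi=\sum E_\gamma\beta B_\gamma$, that is, $\kappa\iota\xi=\kappa\ep\iota$. A $\Pi$-map to $I(m)$ is determined by its composite with $\kappa$. Hence $\iota\xi=\ep\iota$, and $\iota(V)$ is $\ep$-stable.
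\end{proof}

Let $n$ be a chain, with its factors listed by decreasing spectral parameter. Consecutive factors $Y_{j,r},Y_{j',r'}$ satisfy $r-r'=2+d(j,j')$. So the shortest path between $j$ and $j'$ induces a map of degree $-2$ from each summand of $I(n)$ to the next. We always take for $\ep$ the sum of these maps.

\subsection{Tensor products}
Let $\A(n,n')$ be the set of vectors which dominate some $v\neq0$ such that $L(nn'A^{-v})$ is a composition factor of $L(n)\otimes L(n')$. Outside $\A(n,n')$, the coefficients of $\chi_q(nn')$ and $\chi_q(n)\chi_q(n')$ agree. The polynomial
$$D(n,n')=\chi(n)\chi(n')-\chi(nn')$$
has nonnegative coefficients, and its minimal exponents are the minimal weights of $\A(n,n')$. By (Q4), $\A(\ov n,\ov{n'})=\ov{\A(n,n')}$.

\begin{lem}\label{both}
Every element of $\A(n,n')$ dominates a nonzero element of $\V^+(n)\cap\V^-(n')$ or of $\V^-(n)\cap\V^+(n')$.
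\end{lem}

\begin{proof}
Let $T=L(n)\otimes L(n')$ and $T_0=U(u\otimes u')$. An extra composition factor occurs in the radical of $T_0$ or in $T/T_0$. By (Q2), its vector dominates the vector $v\neq0$ of one of two objects. The first is a singular eigenvector of $T$, killed by all $x^+_{i,r}$. The second is a cosingular eigenform on $T$, vanishing on all $x^-_{i,r}T$.

Take a singular eigenvector. By (Q3), its component of maximal height in the first factor is killed by all $x^+_{i,r}\otimes1$, so it lies in $u\otimes L(n')$. The projection on $u\otimes L(n')$ is compatible with the $h_{i,r}$. Therefore $v\in\V^+(n')$.

Take a cosingular eigenform. If it vanished on $L(n)\otimes u'$, it would vanish everywhere, by (Q3) and descending induction on the height in the second factor. The subspace $L(n)\otimes u'$ is stable under the $h_{i,r}$. Therefore $v\in\V^+(n)$.

Finally, a singular eigenvector generates a submodule with a one-dimensional top weight space, and a cosingular eigenform defines a quotient with the same property. The functor $\dagger$ exchanges the two situations and replaces $v$ by $\ov v$. Applying the above to $T^\dagger$ gives $v\in\V^-(n)$ in the first case and $v\in\V^-(n')$ in the second.
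\end{proof}

\begin{lem}\label{pole}
(1) Let $v\in\V^+(n)$ with $\langle v,n'\rangle>0$. Then $A^{-v}$ has a smaller coefficient in $\chi_q(nn')$ than in $\chi_q(n)\chi_q(n')$. In particular $v\in\A(n,n')$.

(2) If $\A(n,n)=\emptyset$, then $\langle v,n\rangle>0$ for all nonzero $v\in\V^-(n)$.
\end{lem}

\begin{proof}
(1) Suppose not. Then the $l$-weight space $T_v$ lies in $T_0$. Work over $\CC[[\zeta-1]]$, and decompose the tensor product according to the eigenvalues of the $h_{i,r}$ at $\zeta=1$. By Nakayama's lemma, the summand lifting $T_v$ lies in the submodule generated by $u\otimes u'$. So $R(\zeta)$ is regular on this summand, which contradicts (Q5).

(2) As $L(n)\otimes L(n)$ is simple, $R(1)$ is defined and is the identity. By (Q5), $\langle v,n\rangle<0$ for all nonzero $v\in\V^+(n)$. Now replace $n$ by $\ov n$.
\end{proof}

\subsection{Chains in a leg}

\begin{lem}\label{leg}
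Let $n$ be a chain in a leg, and let $T$, at the node $j$, be its string nearest to $o$.

(1) Suppose that $n$ is ascending. An $\ep$-stable graded submodule of $I(n)$ whose dimension vanishes at $(j,T^-)$ is supported on the nodes of the leg beyond $j$.

(2) $\A(n,n)=\emptyset$.

(3) $\A(n,n_1n_2)\subset\A(n,n_1)\cup\A(n,n_2)$ for all dominant $n_1,n_2$.
\end{lem}

\begin{proof}
(1) Otherwise the submodule has a nonzero element at $j$, because the socle of $I(n)$ lies at $j$ and beyond. By the preprojective relations in the leg, a path from $j$ to a node beyond $j$ is a multiple of a path ending with the shortest one. So, at the node $j$, the map $\ep$ is injective on each summand except the last. A power of $\ep$ thus gives a nonzero element of the last summand. The submodule then contains the socle $(j,T^-)$ of that summand.

(2) We may assume that $n$ is ascending. We show by induction on the number of strings that $\V^+(n)\cap\V^-(n)=\{0\}$; Lemma \ref{both} then concludes. An element $v$ of this intersection has degrees $>T^-$. By (1) and Theorem \ref{elimthm}, it vanishes at $j$. By (Q1), it then belongs to $\V^+(n/T)\cap\V^-(n/T)$.

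(3) By Lemma \ref{both} and symmetry, it suffices to treat a nonzero $v\in\V^+(n_1n_2)\cap\V^-(n)$. Write $v=v_1+v_2$ with $v_h\in\V^+(n_h)$. We have $\langle v,n\rangle>0$ by Lemma \ref{pole}(2). So some $\langle v_h,n\rangle$ is positive, and $v_h\in\A(n,n_h)$.
\end{proof}

\subsection{Links}
Let $S$ be a string at $i$ and let $n$ be a chain.

\begin{defi}
A \emph{link} $S\to n$ is a nonzero element $\varphi$ of one summand of $I(n)$, at the node $i$ and of degree $S^+$, such that $\ep^{k(S)}\varphi=0$. Its vector is $v(\varphi)=\dim\Pi[\ep]\varphi$. A \emph{reverse link} is a link $\varphi:\ov S\to\ov n$, and its vector is $\ov{v(\varphi)}$.
\end{defi}

A link is the image of the generator under a map $M(S)\to I(n)$. If $n$ lies in a leg, links and reverse links do not coexist. Indeed, for a descending $n$ with first string $T$, a link forces $S^+<T^+$, while a reverse link forces $T^+<S^+$ by Lemma \ref{leg}(1). (We use this only when $n$ is a string or $i$ is outside the leg.)

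\begin{prop}\label{links}
(1) Every element of $\A(S,n)$ dominates the vector of a link or of a reverse link.

(2) Consider one or two links $\varphi_h:S\to n_h$. Let $w$ be the dimension of the image of $M(S)$ in $\bigoplus I(n_h)$. Suppose that $\langle w,n_h\rangle>0$, and that up to a scalar $\varphi_h$ is the only link $S\to n_h$ with vector $\leq w$. Then $A^{-w}$ has coefficient $1$ in $\chi_q(S)$, and $w\in\A(S,n_h)$.
\end{prop}

\begin{proof}
Give $M(S)$ and $I(n)$ a second grading, in which $\Pi$ has degree $0$ and $\ep$ has degree $1$. On $I(n)$ it is the number of the summand.

(1) By Lemma \ref{both} and symmetry, we may take a nonzero $v\in\V^+(S)\cap\V^-(n)$. Theorem \ref{elimthm} gives a $\Pi[\ep]$-submodule $V\subset I(n)$ of dimension $v$. Passing to the associated graded, we may assume that $V$ is homogeneous for the second grading. As $v_{i,S^+}>0$ and $v_{i,S^-}=0$, it contains a link.

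(2) By torus localization in Theorem \ref{HL}, we need only count the quotients $Q$ of dimension $w$ which are homogeneous for the second grading. The commutator with $\ep$ maps $\operatorname{Hom}_\Pi(Q,I(n_h))_0$ to $\operatorname{Hom}_\Pi(Q,I(n_h))_{-2}$. The dimensions of these spaces differ by $\langle w,n_h\rangle>0$. So there is a nonzero homogeneous $\Pi[\ep]$-map $Q\to I(n_h)$. It gives a link with vector $\leq w$, hence a multiple of $\varphi_h$. Thus $Q$ is the image of $M(S)$. The last assertion is Lemma \ref{pole}(1).
\end{proof}

\section{Explicit links}\label{explicit}

\subsection{Two strings}\label{strings}
Let $S,T$ be strings at distinct nodes $i,j$, and let $p=p(S,T)$. We say that a homogeneous element $\psi\neq0$ of $I_j$ at the node $i$ has \emph{excess} $\rho$ if it lies $d(i,j)+2\rho$ degrees below the socle. Let $\delta(\psi)$ be the weight of $\Pi\psi$. If $\rho=0$, then $\delta(\psi)=\theta(i,j)$. If $\rho>0$, then $\delta(\psi)>\theta(i,j)$, its support is not contained in the path, and some coefficient is at least $2$.

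Since $\ep$ identifies consecutive summands of $I(T)$, the links $S\to T$ are the $\psi$ such that
$$1\leq p+\rho\leq\min(k(S),k(T)).$$
The vector of such a link is a sum of $p+\rho$ copies of $\dim\Pi\psi$, shifted by $0,-2,-4,\dots$. So its weight is $(p+\rho)\delta(\psi)$. Its pairing with $T$ is positive. We note two consequences.

If $p+\rho=1$, the vector belongs to $\V^+(S)$, and hence to $\A(S,T)$.

If $1\leq p\leq\min(k(S),k(T))$, then $\A(S,T)$ is generated by the row $\pi_p(i,j;S^+)$. Indeed a nonzero path from $\psi$ to the socle visits each node between $i$ and $j$ with a delay of at most $2\rho$. So every link dominates the row, and Proposition \ref{links} applies.

\subsection{Type $D$}
The projective module $P_x[t]$ at a spin node has graded pieces of dimension at most $1$. They form the usual shifted staircase. The pieces at $o_f$ have degrees $t+1+f+2h$ with $f+h\leq n-3$. If $\psi\in I_{o_g}$ lies at $x$ and has excess $\rho$, then $\Pi\psi$ contains those with $h\leq\rho$ and $f+h\leq g+\rho$, and $\lceil(\rho+1)/2\rceil$ pieces at $x$. If $\psi\in I_y$, then $\rho$ is even and $\dim\Pi\psi=\sigma_\rho(x;t)$.

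\begin{prop}\label{Dlinks}
Let $m$ be as in Section \ref{poly}. If two legs have an arrow, it generates $\A(m_a,m_b)$. If they have none, all weights of $\A(m_a,m_b)$ are $>\vartheta$.
\end{prop}

\begin{proof}
For the two spin strings, the vectors of the links increase with $\rho$. The least one avoids $j_1$ exactly when it is an arrow (C).

Consider $S_x$ and a chain $n$ of either orientation in the third leg. The diagram $I\setminus\{y\}$ has type $A$ with $x$ at an end. So the links avoiding $y$ are those of excess $0$. If $n$ is descending, the iterates under $\ep$ of such an element stop at the end of its string. If $n$ is ascending, they continue to the last summand. This gives the arrows (A) and, after reflection, (B). In both cases the link has pairing $1$ with $n$.

Suppose that such a link $\varphi$ exists, with $p$ nonzero iterates. Any other link lies $g>0$ summands earlier, and has $p+g$ nonzero iterates. The last $p$ lie in the same summands as those of $\varphi$ and have excess $g$. By the description above, their modules contain the part of $v(\varphi)$ away from $x$. The first $p$ iterates provide the part at $x$. So Proposition \ref{links} shows that $v(\varphi)$ generates.

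If there is no arrow, every link or reverse link meets $i_1,i_2,i_3$. Its support is connected, and its weight has a coefficient $\geq2$. So this weight is $>\vartheta$.
\end{proof}

\subsection{Type $E$}\label{Edata}
We need the weights $\delta(\psi)$ for $i=2$ and $j\in\{1,3\}$. We work in $E_8$; the modules of a subdiagram are those supported on it. Place $\psi$ in degree $1$, and put $v=\dim\Pi\psi$ and $s=2+d(2,j)+2\rho$. With its generator and its socle, $\Pi\psi$ is a stable and costable point of the quiver variety of $Y_{2,0}Y_{j,s}$. By \cite[Theorem 14.3.2]{N1} (compare \cite{LP}), the vectors which arise are exactly the nonzero $v\in\V^+(Y_{2,0})$ for which $N=Y_{2,0}Y_{j,s}A^{-v}$ is dominant. One recovers $v$ from $N$ by the knitting rule
$$v_{h,r+1}=u_{h,r}+\sum_{h'\sim h}v_{h',r}-v_{h,r-1},$$
where $u_{h,r}$ is the exponent of $Y_{h,r}$ in $Y_{2,0}Y_{j,s}N^{-1}$.

Knitting $P_2$ gives the possible excesses. For $j=1$ they are $0,2,3,\dots,9,11$, each with a one-dimensional space of $\psi$. For $j=3$ in $E_7$ they are $0,\dots,6$, and only $\rho=3$ has dimension $2$. For $j=3$ in $E_6$ they are $0,\dots,3$, each with dimension $1$. The following entries are checked by the knitting rule. Weights are written in the basis $\alpha_1,\dots,\alpha_8$.
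$$\begin{array}{c|l|l}
\multicolumn{3}{c}{j=1}\\
\rho&N&g_\rho=\delta(\psi)\\\hline
2&Y_{1,3}Y_{7,4}&12232100\\
3&Y_{2,4}Y_{8,5}&22343210\\
4&Y_{1,3}Y_{1,7}&13354321\\
5&Y_{7,4}Y_{8,9}&34575310\\
6&Y_{1,7}Y_{8,5}&35697531\\
7&Y_{1,3}Y_{8,13}&35697531\\
8&Y_{8,5}Y_{8,9}&\geq g_6\\
9&Y_{1,7}&\geq g_6\\
11&Y_{8,5}&\geq g_6
\end{array}\qquad
\begin{array}{c|l|l}
\multicolumn{3}{c}{j=3}\\
\rho&N&\delta(\psi)\\\hline
1&Y_{2,4}Y_{6,3}&11221000\\
2&Y_{1,3}Y_{1,7}Y_{7,4}&02232100\\
3&Y_{6,7}Y_{7,4}&23453100\\
3&Y_{1,9}Y_{2,4}Y_{8,5}&12343210\\
4&Y_{1,7}Y_{7,8}Y_{8,5}&24575310\\
5&Y_{1,13}Y_{7,4}Y_{8,9}&24575310\\
6&Y_{7,12}Y_{8,5}Y_{8,9}&468(11)8520\\
6&Y_{2,14}Y_{7,4}&34686421\\
&&
\end{array}$$
The first table is complete for $\rho>0$. The second is complete for $\rho>0$ in $E_6$, and in $E_7$ except for $\rho=3$. For the other $\psi$, the following bounds suffice.

\begin{lem}\label{bounds}
Let $j=3$.

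(1) Either $\delta(\psi)=g_\rho-\alpha_1$ or $\delta(\psi)\geq g_{\rho-1}+\alpha_3$.

(2) If $\rho\geq5$, then $\delta(\psi)>4\theta(2,3)$.

(3) If $\rho=6$, the part of $\Pi\psi$ at the node $8$ is concentrated in degree $10$.
\end{lem}

\begin{proof}
(1) The kernel of $I_3\to I_1$ is $I_1/\operatorname{soc}I_1$. The two cases correspond to whether $\psi$ lies in it.

(2) This follows from (1), unless $\rho=5$ and $\Pi\psi$ maps onto the module of weight $g_4$. That module contains $(1,12)$, $(3,11)$, $(4,10)$, $(5,9)$, $(6,8)$, $(7,7)$, but not $(2,11)$. It suffices to show that $v_{2,11}>0$. Suppose not. As $v$ is bounded by $\dim I_3[13]$, the dominance of $N$ successively forces $v$ to equal $1$ at $(4,12)$, $(5,11)$, $(6,10)$, $(7,9)$, $(8,8)$. But $P_2[1]$ vanishes at $(8,8)$.

(3) At the node $8$, the degrees of $P_2[1]$ are $6,10,14,\dots$, and those of $I_3[15]$ are $10,8,4,\dots$.
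\end{proof}

\subsection{The reflection lemma}
Let $S$ be a string and let $n,n'$ be chains in legs, the three having disjoint supports. Suppose that $\A(S,n)$ and $\A(S,n')$ are generated by the vectors $v,v'$ of links $S\to n$, $S\to n'$, as in Section \ref{strings} or Proposition \ref{Dlinks}. We assume that:
\begin{itemize}
\item $v$ is a row, and $v'$ is a row or an arrow (C);
\item $v$ vanishes on the support of $n'$, and $v'$ vanishes on the support of $n$.
\end{itemize}
Put $w=v\vee v'$. Let $n^\sharp$ and $v^\sharp$ be the reflections of $n'$ and $v'$ in the midpoint of $S$. We say that the two links are \emph{aligned} in $Snn'$, and in any congruent monomial. They are \emph{opposite} in $Snn^\sharp$.

\begin{lem}\label{refl}
We have $|v\vee v^\sharp|>|w|$. Let $\gamma\not>|w|$ be an exponent which dominates no weight of $\A(n,n')\cup\A(n,n^\sharp)$. Then the coefficient of $z^\gamma$ in $\chi(Snn')-\chi(Snn^\sharp)$ is $1$ if $\gamma=|w|$, and $0$ otherwise.
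\end{lem}

\begin{proof}
Let $i$ be the node of $S$. For two rows, $|w|=|v|\vee|v'|$. Moreover $v$ contains $(i,S^+)$ but not $(i,S^-)$, and the reverse holds for $v^\sharp$. This gives the inequality. If $v'$ is not a row, then $v$ and $v^\sharp$ share at most the point $(i,S^-+2)$, whereas $v$ and $v'$ share $(i,S^+)$ and $(o,S^++1)$. So the inequality holds again.

Consider
$$X=\chi_q(Snn')-\chi_q(Sn)\chi_q(n')-\chi_q(Sn')\chi_q(n)+\chi_q(S)\chi_q(n)\chi_q(n').$$
A vector of weight $\gamma$ which does not dominate $v$ lies outside $\A(n,Sn')$, by Lemma \ref{leg}(3). At this vector the first and third terms cancel, and so do the second and fourth. The same argument applies to $v'$. So in weight $\gamma$ only vectors $\geq w$ occur in $X$. The analogous expression for $n^\sharp$ involves only vectors $\geq v\vee v^\sharp$, and hence vanishes in weight $\gamma$. The last three terms of the two expressions have the same ordinary characters. It remains to see that $A^{-w}$ has coefficient $1$ in $X$.

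In each power of $\ep$, the image of $M(S)$ in $I(n)\oplus I(n')$ is the union of the two paths, or of the path and the staircase, that are present there. So its dimension is $w$. Any other link to $n$ or $n'$ has more nonzero iterates, and so exceeds $w$ at the nearest node of the support of its target. By Proposition \ref{links}(2), $A^{-w}$ has coefficient $1$ in $\chi_q(S)$. Now $w$ contains the upper end of no string of $n$ or $n'$. So it dominates no nonzero element of $\V^+(n)$ or $\V^+(n')$, and its coefficient in the fourth term is $1$. By Lemma \ref{pole}(1), its coefficient in each of the other terms is $0$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Comparison of preminimal monomials}
For a preminimal $m$, let $D_{ab}(m)$ be the specialization of $D(m_a,m_b)$ at $z_{i_c}=0$. Let $m'$ be preminimal of the same weight, and put $\Delta=\chi(m)-\chi(m')$. We have $\chi(m_a)=\chi(m'_a)$ for each leg, so by (Q1)
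\begin{equation}\label{restr}
\Delta|_{z_{i_c}=0}=\big(D_{ab}(m')-D_{ab}(m)\big)\,\chi(m_c)|_{z_{i_c}=0}.
\end{equation}
We say that $m'$ \emph{improves} $m$ if $D_{ab}(m')\succeq D_{ab}(m)$ for the three pairs. This is necessary for $L(m')\leq L(m)$.

A pair of legs is \emph{tight} if its two strings nearest to $o$ have overlap $1$ in some order. By Section \ref{strings}, this means that $z^{\theta_{ab}}$ occurs in $D_{ab}(m)$. For three strings at $i_a,i_b,i_c$ we have
\begin{equation}\label{tri}
p(S_a,S_b)+p(S_b,S_c)-p(S_a,S_c)=k_b+d_b+1.
\end{equation}
So at most two pairs are tight.

\begin{lem}\label{comp}
We have $L(m')<L(m)$ in each of the following cases.

(1) $m'$ improves $m$, and $\Delta$ has a minimal exponent $\leq\vartheta$ with positive coefficient. The latter holds if some pair is tight in $m'$ but not in $m$.

(2) $m'_bm'_c$ is congruent to $m_bm_c$, and every weight of $\A(m_a,m_bm_c)$ strictly dominates an exponent of $D_{ab}(m')$ or of $D_{ac}(m')$.
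\end{lem}

\begin{proof}
(1) Let $\gamma\not\geq\vartheta$ be a minimal exponent of $\Delta$. It vanishes at a node on the path from $o$ to some $i_c$. The part of the leg beyond this node contributes the same factor to both characters, so $\gamma$ vanishes at $i_c$. Its coefficient is then positive by \eqref{restr}. A minimal exponent $\geq\vartheta$ must be the given one.

(2) We have $\Delta=D(m'_a,m'_bm'_c)-D(m_a,m_bm_c)$. The first term contains all exponents of $D_{ab}(m')$ and $D_{ac}(m')$, as one sees by setting $z_{i_c}=0$ or $z_{i_b}=0$. So the second term does not affect the minimal exponents.
\end{proof}

By Lemma \ref{leg}(3), it suffices in (2) to test the weights of $\A(m_a,m_b)$ and $\A(m_a,m_c)$.

\begin{prop}\label{nec}
If $L(m)$ is minimal, then two pairs are tight or all three $D_{ab}(m)$ are nonzero.
\end{prop}

\begin{proof}
Suppose that $D_{bc}(m)=0$. Let $m'$ be coherent of center $a$. It improves $m$: this is clear for $\{b,c\}$, and for the other pairs it is Theorem \ref{CP} in a subdiagram. By Lemma \ref{comp}(1), both $\{a,b\}$ and $\{a,c\}$ must be tight in $m$.
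\end{proof}

\subsection{Proof of Theorem \ref{two}}
Let $m$ be coherent of center $a$. We first show that $\A(m_b,m_c)=\emptyset$. We may assume that $m_b,m_c$ are descending, and that their first strings satisfy $S_b^++d_b=S_c^++d_c$. Let $v\in\V^+(m_b)\cap\V^-(m_c)$ be nonzero. It meets the leg $c$, so $v_{i_b,S_b^+}>0$ by Theorem \ref{elimthm} and Lemma \ref{leg}(1). But at the node $i_b$, the degrees of $I(m_c)$ are at most $S_c^+-2-d_b-d_c<S_b^+$. This is a contradiction. The same holds with $b,c$ exchanged, and Lemma \ref{both} proves the claim.

Suppose that the incoherent monomial $m'$ exists. It has the same $D_{ab}$ and $D_{ac}$ as $m$, and $D_{bc}(m)=0$. So $m'$ improves $m$. At exponents $\leq\vartheta$, only the three strings nearest to $o$ matter. Their two tight links are aligned in $m$ and opposite in $m'$. The third pair is not tight, so it has no link of weight $\leq\vartheta$. By Lemma \ref{refl}, $\vartheta$ is a minimal exponent of $\Delta$ with coefficient $1$. Lemma \ref{comp}(1) gives $L(m')<L(m)$.

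Finally, consider a minimal affinization lying below one of center $a$. Restrict to the two maximal paths containing $I_a$. By Theorem \ref{CP}, it also has center $a$. This proves the assertions of minimality. \qed

\subsection{Proof of Theorem \ref{typeD}}
By Propositions \ref{Dlinks} and \ref{nec}, the monomial of a minimal affinization is congruent to an admissible one. Let $m,m'$ be admissible, and put $\Delta_P=P(m')-P(m)$. To compare the two orders it suffices to prove the following claim: \emph{if $\Delta$ and $\Delta_P$ vanish at all exponents $<\gamma$, then their coefficients at $\gamma$ have the same sign or are both zero.}

Call an arrow of $m$ or $m'$ \emph{common} if the other monomial has an arrow of the same weight. The weight of an arrow (C) determines its overlap. The weight of an arrow (A) or (B) determines $S_x$, with one exception: an arrow (A) with $h=1$ has the same weight as the arrow (B) with the same $p$. In that situation we call the common arrow \emph{reversed}.

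\smallskip
\emph{Case 1: $\gamma$ dominates the weight of an arrow which is not common.} Choose such an arrow with minimal weight $\beta$, say in $m'$ and between the legs $a,b$. As $\beta$ vanishes at $i_c$, no other term of $P(m)$ or $P(m')$ has exponent $\beta$. So $\gamma=\beta$, with coefficient $1$ in $\Delta_P$. Its coefficient in $\Delta$ is positive, by Proposition \ref{Dlinks} and \eqref{restr}.

\smallskip
From now on, all arrows of weight $\leq\gamma$ are common.

\smallskip
\emph{Case 2: one of them, $v$, is reversed, $l\geq2$ and $\gamma\geq\theta(j_1,j_2)$.} Say $v$ is of type (A) in $m$, with overlap $p$. The exponent $|v|\vee\theta(j_1,j_2)$ has coefficient $1$ in $\Delta_P$, so it equals $\gamma$. Only $S_x,T_1,T_2$ matter at $\gamma$. The two links at $T_1$ are aligned in $m$ and opposite in $m'$.

A link between $S_x$ and $T_2$ of weight $\leq\gamma$ would have overlap $1$. In $m$ we have $p(S_x,T_2)>p$ and $p(T_2,S_x)=k(S_x)-p+2+d(x,j_1)>1$. In $m'$ the lower string is $T_2$, and $p(T_2,S_x)=p-k(T_1)\leq0$. So there is no such link. By Lemma \ref{refl}, the coefficient of $\Delta$ at $\gamma$ is $1$.

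\smallskip
\emph{Case 3: all other situations.} If a reversed arrow has weight $\leq\gamma$, then $l=1$ or $\gamma$ vanishes at a node of the path from $j_1$ to $j_2$. In that event $T_2\cdots T_l$ contributes the same factor to both characters up to $\gamma$, and we delete it from $m$ and $m'$.

Suppose that at most one pair has an arrow of weight $\leq\gamma$. Then the sets $\A$ of the other pairs have no weight $\leq\gamma$. Indeed, if a pair has no arrow, the two other arrows are short, and so $\gamma\not\geq\vartheta$. By Lemma \ref{leg}(3), each character factors, up to $\gamma$, into that of one pair and that of the remaining leg. So both coefficients are zero.

Suppose that at least two pairs have arrows of weight $\leq\gamma$. If $m$ and $m'$ are now congruent, both coefficients are zero. Otherwise there are exactly two such pairs, their common leg is a single string $S$, and up to congruence $m'$ is obtained from $m$ by reflecting one of the other legs in the midpoint of $S$. For three strings, this holds because the arrows determine the distances between midpoints. If no arrow is reversed, it holds because an arrow (A) or (B) fixes the spin string concerned; here $S$ is a spin string $S_x$.

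The arrow between $S_x$ and the third leg cannot then be of type (B) with $p>k(T_1)$. If it were, both monomials would have three arrows. Take the one in which the arrow (C) goes from $S_x$ to $S_y$, and put $p_0=p(S_x,S_y)$. Its third arrow is of type (B). By \eqref{tri}, its overlap is $p+p_0-k(S_x)-2<\min(p,p_0)$. So it has weight $\leq\gamma$, which is a contradiction.

Thus we are in the setting of Lemma \ref{refl}, with the two links aligned in $m$, say. The third arrows, when they exist, do not have weight $\leq\gamma$. So, at exponents $\leq\gamma$, the polynomial $\Delta_P$ agrees with $z^{|w|}-z^{|v\vee v^\sharp|}$. In particular $\gamma\not>|w|$. If a third arrow is missing, the two others are short, so $|w|=\vartheta=\gamma$. In every case, Proposition \ref{Dlinks} shows that the third pair has no link of weight $\leq\gamma$. Lemma \ref{refl} now proves the claim.

\smallskip
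Finally, suppose that $P(m)=P(m')$. The terms found in Cases 1 and 2 show that all arrows are common, and that none is reversed if $l\geq2$. Three arrows then determine the congruence class. If there are only two, they are short, and the coefficient of $z^\vartheta$ determines whether they are aligned. So $m$ and $m'$ are congruent. \qed

\subsection{Proof of Theorem \ref{three}}
Each $m_a$ is now a string $S_a$. The polynomial $D_{ac}$ depends only on the overlap $p$ of the string with lower midpoint with the other string. We denote it by $D(p)$, and put $k=\min(k_a,k_c)$. We call \emph{auxiliary} the following values of $r$: the odd $r$ with $1\leq r<d_b-1$ for the spin pair in type $D$, and $r=1$ for $\{i_a,i_c\}=\{1,2\}$ and $i_b\in\{7,8\}$ in type $E$.

\begin{lem}\label{pairs}
(1) If $D(p)\neq0$, then $1\leq p\leq k$, or $r=1-p$ is auxiliary or occurs in \eqref{table}.

(2) Let $1\leq p\leq k$. Then $D(\tilde p)\succeq D(p)$ if and only if $1\leq\tilde p\leq p$.

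In the next two statements, $r$ occurs in \eqref{table}, and $k\geq2$ if $r=4$ in type $E$.

(3) $D(1-r)\neq0$. For $\tilde p\geq1$, we have $D(\tilde p)\succeq D(1-r)$ if and only if $\tilde p\leq\min(\mu,k)$.

(4) For $\tilde r>r$, we have $D(1-\tilde r)\succeq D(1-r)$ if and only if $(r,\tilde r)=(4,5)$ and $\{i_a,i_c\}=\{1,2\}$ in type $E_8$.
\end{lem}

\begin{proof}
We apply Section \ref{strings} in the component of $I\setminus\{i_b\}$ containing $o$. Part (2) follows at once. For $p=1-r\leq0$, the links have weights $(\rho-r+1)\delta(\psi)$ with $r\leq\rho<r+k$.

If the component has type $A$, a positive excess requires both nodes to be interior. This gives only the third line of \eqref{table}, with weight $\theta(3,j)+\theta(1,j+1)$. The second and fourth lines come from the staircase. The other lines come from Section \ref{Edata}, using Lemma \ref{bounds}(1) for $\rho=3$ in $E_7$. The excess $r$ is missing for the auxiliary values, and for $r=4$ in the last line. In those cases the least link has weight $2\delta(\psi)$ with $\rho=r+1$, and Proposition \ref{links}(2) applies to it. In each line, $\mu$ is the least coefficient of these weights along the path from $i_a$ to $i_c$. This proves (1) and (3).

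In (4), each minimal weight for $r$ must dominate a weight for $\tilde r$. By inspection, this happens only for $(r,\tilde r)=(4,5)$ and $i_b=8$. For the pair $\{1,2\}$ the weights are $2g_5$ and $g_5$, so the relation holds. For $\{2,3\}$ both equal $\beta=24575310$, and we compare the polynomials at exponents $\leq\beta+\alpha_1+\alpha_3$.

Let $S$ and $T$ be the strings at the nodes $2$ and $3$, with $S^+=1$. For $r=4,5$, let $v_r$ be the vector of the link of weight $\beta$. The module $L(n_r)$, with $n_r=STA^{-v_r}$, is a composition factor of multiplicity one. On the nodes $1,3$, the monomials $n_4$ and $n_5$ restrict to
$$Y_{1,7}Y_{3,14}Y_{3,16}\cdots\quad\text{and}\quad Y_{1,13}Y_{3,16}Y_{3,18}\cdots,$$
each with $k(T)-1\geq1$ factors at the node $3$.

For $r=5$ there is no further composition factor in our range. Indeed, by dominance its vector would contain a point $(3,s)$ with $15\leq s<T^+$, and it would not contain $(3,T^+)$. So it would lie in $\V^+(S)$. Its weight would then dominate that of a module of excess $6$ in $E_7$, which is too large.

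Now the restriction of $n_5$ is a chain and that of $n_4$ is not. So, in our range, $D(-3)-D(-4)$ is nonnegative, and it is positive at $\beta+\alpha_1+\alpha_3$. Hence $D(-4)\not\succeq D(-3)$.
\end{proof}

\subsubsection{Reduction to the table}
Let $L(m)$ be minimal. If two pairs are tight, $m$ is congruent to some $m(b;1,1)$ by Theorem \ref{two}, and these three are minimal. Otherwise the three $D_{ab}(m)$ are nonzero. Up to congruence the midpoints of $S_a,S_b,S_c$ increase. Let $p,p'$ be the two successive overlaps. By \eqref{tri}, $p(S_a,S_c)=1-r$.

If $p\leq0$ or $p'\leq0$, then $r\geq d_b+2$. By Lemma \ref{pairs}(1), this forces $r=6$ and $i_b=8$. But a pair containing the node $8$ has $D(p)=0$ for $p\leq0$. So $p,p'\geq1$ and $m=m(b;p,p')$.

If $r<0$, then $m(b;p+r,p')$ improves $m$ and has a new tight pair. If $r$ is auxiliary, then $p\geq2$ and Lemma \ref{comp}(2) applies to $m(b;p-1,p')$; in type $E$ we use $g_\rho\geq g_2$ for $\rho\geq2$. Both cases contradict minimality. So $r$ occurs in \eqref{table}.

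Conversely, fix $m=m(b;p,p')$ with $(p,p')\neq(1,1)$ and $r$ in \eqref{table}. In type $E$, the value $r=4$ forces $p,p'\geq2$, so Lemma \ref{pairs} applies. If $L(m)$ is not minimal, then $L(m')<L(m)$ for some $m'$ of the form just found, and $m'$ improves $m$. We determine when this happens.

\subsubsection{The same middle leg}
Let $m'=m(b;\tilde p,\tilde p')\neq m$ improve $m$. Then $\tilde p\leq p$ and $\tilde p'\leq p'$, so $\tilde r>r$. By Lemma \ref{pairs}(4), the outer pair is $\{1,2\}$, $r=4$, and one of $p,p'$ has been lowered by $1$.

If $\min(p,p')=2$, we can create a tight pair in this way, and $L(m)$ is not minimal. Suppose that $p,p'\geq3$. Then $m$ has a link of weight $g_4$, which lies in $\A(S_a,S_c)$. But $m'$ has no link of weight $\leq g_4$, since $g_4\not\geq g_5$ and $g_4$ has coefficient $1$ at the node $8$. So $\Delta$ has a negative minimal term, and $L(m')\not\leq L(m)$. This gives amendment (i).

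\subsubsection{Another middle leg}
By symmetry, suppose that $m'$ has middle leg $a$. Let $\tilde p$ and $\tilde p'$ be its overlaps for $\{a,b\}$ and $\{a,c\}$. By Lemma \ref{pairs}(2),(3), $m'$ improves $m$ exactly when $\{b,c\}$ is tight in $m'$ and
\begin{equation}\label{cross}
\tilde p+\tilde p'=k_a+d_a+2,\qquad\tilde p\leq p,\qquad\tilde p'\leq\min(\mu,k_a,k_c),
\end{equation}
with $\mu$ as in \eqref{table}. These conditions force $\tilde p,\tilde p'\geq3$. If $p'\geq2$, the tight pair is new, so $L(m')<L(m)$. The absence of a solution of \eqref{cross} is then the first inequality \eqref{ineq}.

Suppose that $p'=1$. Then $r>d_b$. As a solution requires $\mu\geq3$, we must have $i_b=8$ and $r\in\{5,6\}$. Here $m'_bm'_c$ is congruent to $m_bm_c$.

If $\tilde p=p$, the two links at $S_b$ are aligned in $m'$ and opposite in $m$. All links for $\{a,c\}$ have coefficient at least $3$ at $i_c$. By Lemma \ref{refl}, $p\theta_{ab}\vee\theta_{bc}$ is a minimal exponent of $\Delta$ with coefficient $-1$. So $L(m')\not\leq L(m)$. This accounts for the term $\delta_{p',1}$.

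Let $\tilde p<p$. If $r=5$, or if $r=6$ and $\tilde p'\leq4$, all links $S_a\to S_c$ have weight $>\tilde p'\theta_{ac}$, by the first table of Section \ref{Edata} and Lemma \ref{bounds}(2). So $L(m')<L(m)$ by Lemma \ref{comp}(2). There remains $r=6$ with $\tilde p'\in\{5,6\}$. Up to congruence, the string at the node $2$ has upper end $1$, and the string at the node $3$ has lower end $15$.

\emph{Suppose that $i_c=2$.} Then $S_b^-=6$. Let $v$ be the vector of the last entry of the second table in Section \ref{Edata}. It lies in $\V^+(S_c)$, and it vanishes at $(8,6)$ by Lemma \ref{bounds}(3). So $v\notin\A(S_c,S_b)$, and hence $v\in\V^+(S_bS_c)$. As $\langle v,S_a\rangle=1$, the exponent $|v|=34686421$ occurs in $D(S_a,S_bS_c)$. It dominates neither $\tilde p\theta_{ab}$ nor $\tilde p'\theta_{ac}$. Thus $D(m'_a,m'_bm'_c)$ vanishes at exponents $\leq|v|$, and $L(m')\not\leq L(m)$. This gives amendment (ii).

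\emph{Suppose that $i_a=2$.} Then $S_b^+=10$. We apply Proposition \ref{links}(1) to $S_a$ and the chain $S_cS_b$. There is no reverse link, for reasons of degree. A link $\varphi$ is of one of four kinds.
\begin{itemize}
\item It lies in a summand of $I(S_b)$. Then its weight is $\geq p\theta_{ab}$.
\item It lies in a summand of $I(S_c)$ other than the last. Then its weight is $>8\theta_{ac}$, by Lemma \ref{bounds}(2).
\item It lies in the last summand of $I(S_c)$, and $\Pi\varphi$ avoids the node $8$. Then its weight is $>6\theta_{ac}$, by the table.
\item It lies in the last summand of $I(S_c)$, and $\Pi\varphi$ meets the node $8$. By Lemma \ref{bounds}(3), $\Pi\varphi$ contains the element of degree $10$ which $\ep$ maps to the next socle. So $\ep\varphi,\dots,\ep^{k_b}\varphi$ are nonzero, and the weight is $\geq k_b\theta_{ab}$.
\end{itemize}
So $L(m')<L(m)$ by Lemma \ref{comp}(2), as required.

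Finally, whenever $m'\neq m$ improved $m$ above, the polynomials $D_{ac}(m')$ and $D_{ac}(m)$ were different. So the listed classes are distinct. \qed

\end{document}
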